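\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nul}{\mathcal{N}}
\newcommand{\tp}{\mathcal{O}}
\newcommand{\No}{\NN^\bullet}
\newcommand{\cms}{\textbf{CMS}}
\newcommand{\ctb}{\textbf{CTB}}
\newcommand{\wso}{\textbf{WSO}}
\newcommand{\AC}{\mathsf{AC}_\Sigma(\NN,\NN)}

\title{Synthetic Topology and Metrization without Choice}
\author{Claude}
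\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In synthetic topology a metric space is metrized when its intrinsic and metric topologies agree. Bauer and Le\v{s}nik used countable choice to transfer this property from the Baire space to all complete separable metric spaces. We prove a transfer theorem under weaker hypotheses, and find how far it reaches without choice. Metrization passes from the Baire space to a Polish space $X$ in all Grothendieck models if and only if $X$ is zero-dimensional, and in all those with $\lnot\lnot$-stable opens if and only if $X$ is countable-dimensional. If moreover the Cantor space is compact, it passes to every Polish space, and to every complete separable metric space once zero sets are subspaces. Without the last assumption no definable space is a test space for metrization.

\medskip\noindent
\textbf{Math.~Subj.~Class.~(MSC 2020):} 03F60, 03G30, 18F10, 54F45

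\noindent
\textbf{Keywords:} synthetic topology, metric spaces, countable choice, dimension, sheaf models
\end{abstract}

\section*{Introduction}

\subsection*{Overview}

The word `metrization' in the title has its synthetic meaning. In synthetic topology one singles out a set $\Sigma$ of open truth values, and every set thereby acquires an intrinsic topology. A metric space then carries two topologies, and is called \emph{metrized} when they coincide. This is a strong continuity principle: all maps from such a space to a metric space are $\epsilon$-$\delta$-continuous. One would like to postulate it for one test space, and deduce it for every complete metrically separable space (\cms) or every complete totally bounded space (\ctb). Two results of this kind are known.
\begin{itemize}
\item Assume $\AC$, number choice for open relations. Then metrization of the Baire space implies that of all \cms s, as Bauer and Le\v{s}nik showed~\cite{BL}. Le\v{s}nik's thesis adds that the Cantor space does the same for \ctb s~\cite[Theorem~4.36]{L}.
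\item Assume that strongly located subsets are subspaces. Then the Urysohn space is a test space for \cms s, and the Hilbert cube for \ctb s~\cite[Theorems~4.44 and~4.56]{L}.
\end{itemize}
The choice principle in the first result fails in many sheaf models, while the second result starts from much more complicated spaces.

We weaken the hypothesis of the first result (Theorem~\ref{transfer}), and deduce that \emph{compactness of the Cantor space can take the place of choice} (Theorem~\ref{main}). Suppose the Baire space is metrized and the Cantor space is compact. Then the Hilbert cube is metrized and compact. If in addition $\RR$ is Hausdorff, the Urysohn space is metrized, as is every \cms{} with rational distances on a dense sequence. If also zero sets are subspaces, all \cms s are metrized and all \ctb s are compact.

The most desirable statement would be that metrization of the Baire space suffices by itself. This is false, already for the unit interval, and we determine its exact range (Theorem~\ref{range}). For a Polish space $X$ the transfer from the Baire space to $X$ is valid
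\begin{itemize}
\item in all Grothendieck models if and only if $X$ is zero-dimensional,
\item in all Grothendieck models with $\lnot\lnot$-stable opens if and only if $X$ is countable-dimensional.
\end{itemize}
Nor does a better test space help: there is a model in which every definable \cms{} is metrized, but some \ctb{} in the plane is not (Theorem~\ref{notest}).

The paper is arranged as follows; we indicate along the way what is borrowed.
\begin{itemize}
\item Section~\ref{setting} recalls the setting of~\cite{L}, and proves three preparatory lemmas.
\item Section~\ref{theorems} contains the positive results. They use Cauchy names, the standard device of computable analysis~\cite{W}, which also underlies~\cite{BL}. The new point is that names need not exist, so long as open sets cannot detect their absence. The argument for the Hilbert cube passes through a variant of Penon's notion of openness~\cite{P}. The appearance of dimension is inspired by computability theory: Miller~\cite{M} found points of the Hilbert cube without a Turing degree, and Kihara and Pauly~\cite{KP} showed that, relative to an oracle, the Polish spaces without such points are the countable-dimensional ones. Bauer and Hanson~\cite{BH} used Miller's points to build a topos with countable Dedekind reals. Our proofs use no computability.
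\item Section~\ref{models} constructs four models, which to our knowledge are new. They modify the gros topos of~\cite[Section~5.4]{L} and Fourman's sites of locales~\cite{F}. Obtaining counterexamples from a frame of opens modulo small sets goes back to Fourman and Hyland~\cite{FH}.
\end{itemize}

\subsection*{Terminology and Notation}

\begin{itemize}
\item $\BB=\NN^\NN$ and $\CC=\mathbf 2^\NN$ are the Baire and the Cantor space with the comparison metric. $\II$ is the unit interval, and $\HH=\II^\NN$ is the Hilbert cube with the metric $\sup_i 2^{-i}|x_i-y_i|$.
\item $B(x,q)$ is the set of points at distance less than $q$ from $x$.
\item $\No$ is the set of decreasing binary sequences. It contains $\NN$ and $\infty$, and $n\mapsto 2^{-n}$ extends to it with $2^{-\infty}=0$.
\item For a sequence $e$ of reals let $\|e\|:=\sup_n\min\{2^{-n},\max\{e_n,0\}\}$, the limit of the partial maxima. Then $\|e\|=0$ if and only if all $e_n\le 0$, and $\|e\|\le 2^{-m}$ as soon as $e_n\le0$ for $n<m$.
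\item $\tp(A)$ is the frame of opens of a classical space or a locale $A$, and $f^*$ is the inverse image along $f$.
\item A classical separable metrizable space is \emph{zero-dimensional} when it has a basis of clopen sets (it may be empty), and \emph{countable-dimensional} when it is a countable union of zero-dimensional subspaces.
\item To say that a space is not metrized in a model means that its metrization is not valid there. The same goes for other properties.
\end{itemize}

\section{Constructive Setting}\label{setting}

\subsection{Synthetic Topology and Metric Spaces}

As in~\cite[Chapter~4]{L}, a \emph{model} is a topos with natural numbers, together with a subobject $\Sigma\subseteq\Omega$ closed under finite meets and countable joins. It is \emph{stable} when $\lnot\lnot u\Rightarrow u$ for all $u\in\Sigma$. Inside a model we reason intuitionistically, with only finite and unique choice.

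A subset is \emph{open} when membership in it has truth values in $\Sigma$. A subset $A\subseteq X$ is a \emph{subspace} when each open subset of $A$ is the trace of an open subset of $X$. A set $X$ is \emph{compact} when $\forall x.\,x\in U$ is open for every open $U\subseteq X$. A map $a\colon I\to X$ is \emph{overt} when $\exists j.\,a(j)\in U$ is open for every such $U$. The reals are the Dedekind cuts with open halves. They are \emph{Hausdorff} when $r\le 0\Rightarrow u$ is open for all $r\in\RR$ and $u\in\Sigma$. The principle \wso{} says that an open subset of $\No$ which contains $\infty$ contains a natural number.

A \emph{location} on a metric space is a real function $\xi$ which takes arbitrarily small values and satisfies $|\xi(x)-\xi(y)|\le d(x,y)\le\xi(x)+\xi(y)$. The locations on a countable dense subset form the completion, and in a complete space Cauchy sequences with a modulus converge~\cite[Section~3.3]{L}. An inhabited \cms{} comes with a dense sequence $s\colon\NN\to X$. An inhabited \ctb{} also comes with numbers $b_k$ such that the balls $B(s_i,2^{-k})$, $i<b_k$, cover it.

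A subset of a metric space is \emph{metrically open} when it is a union of balls $B(x_j,r_j)$ for an overt map $j\mapsto(x_j,r_j)$; it is then open. The space is \emph{metrized} when all open subsets are metrically open. We quote the following facts.

\begin{proposition}[Le\v{s}nik]\label{quoted}\
\begin{enumerate}
\item If $\BB$ is metrized, so is $\CC$, and if $\CC$ is metrized, \wso{} holds \textup{\cite[Lemma~4.21]{L}}.
\item If \wso{} holds and $\CC$ is compact, $\CC$ is metrized \textup{\cite[Theorem~4.23]{L}}.
\item If all inhabited \cms s (\ctb s) are metrized, then all \cms s (\ctb s) are \textup{\cite[Lemma~4.32]{L}}.
\item In a stable model $\RR$ is Hausdorff \textup{\cite[Section~3.2]{L}}.
\end{enumerate}
\end{proposition}

For separable spaces the overt indexings can be put in a standard form; compare~\cite[Lemma~4.57]{L}.

\begin{lemma}\label{balls}
Let $s$ be a dense sequence in a metric space $X$. A subset $U\subseteq X$ is metrically open if and only if $U=\bigcup_{(i,q)\in S}B(s_i,q)$ for some open $S\subseteq\NN\times\QQ_{>0}$.
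\end{lemma}
\begin{proof}
Such an indexing is overt, since $\Sigma$ is closed under finite meets and countable joins. Conversely, given an overt indexing $j\mapsto(x_j,r_j)$, take $S:=\{(i,q)\mid\exists j.\ d(x_j,s_i)+q<r_j\}$.
\end{proof}

We say that \emph{zero sets are subspaces} when $f^{-1}(0)$ is a subspace for every real function $f$ on $\BB$ or on $\CC$. This follows from the hypothesis of Le\v{s}nik's embedding theorems. Recall that a subset $A$ of a metric space is \emph{strongly located} when the distance $d(A,x)$ exists for every $x$ and vanishes exactly on $A$.

\begin{lemma}\label{zerosets}
If strongly located subsets are subspaces, then so are zero sets.
\end{lemma}
\begin{proof}
Let $f$ be a real function on a metric space $Y$. We may assume $f\ge0$, and after adding $|f(y)-f(y')|$ to the metric, that $f$ is nonexpansive. Equip $M:=Y+(Y\times\NN)$ with the metric obtained from the sum metric on $Y\times\RR^2$ through the injection
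\[ y\mapsto(y,0,0),\qquad (y,n)\mapsto(y,f(y),2^{-n}). \]
Let $A:=f^{-1}(0)+(Y\times\NN)$. Every point of $A$ is at distance at least $f(y)$ from $y\in Y$, and $(y,n)$ is at distance $f(y)+2^{-n}$. Hence $d(A,y)=f(y)$, and $A$ is strongly located. An open subset of $f^{-1}(0)$ is open in $A$. Extend it to $M$, and restrict the result to $Y$.
\end{proof}

\subsection{Polish Spaces in Topoi}

A \emph{Grothendieck model} is a model $\E$ whose topos is a Grothendieck topos over classical sets. Let $X$ be a classical nonempty Polish space, with a fixed complete metric and dense sequence $s$. Its \emph{interpretation} $X_\E$ is the completion in $\E$ of the constant countable metric space $\{s_i\mid i\in\NN\}$. The internal spaces $\RR$, $\II$, $\BB$, $\CC$ and $\HH$ are the interpretations of their classical namesakes, since they complete the same countable spaces.

We use the theorem that countably presented locales are spatial~\cite{FG,He}. The following consequence is standard.

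\begin{lemma}\label{points}
Morphisms $x\colon A\to X_\E$ correspond, naturally in $A$, to frame homomorphisms $x^*\colon\tp(X)\to\mathrm{Sub}(A)$ whose values are open subobjects. Here $x^*B(s_i,q)$ is the truth value of $d(x,s_i)<q$.
\end{lemma}
\begin{proof}
Take propositional symbols $q<\xi_i$ and $\xi_i<q$ for $i\in\NN$, $q\in\QQ$. Countably many geometric axioms express that these are Dedekind cuts, that they satisfy the triangle inequalities of a location, and that $\bigvee_i\xi_i<2^{-k}$ for each $k$. The frame so presented is spatial, and its space of points is $X$. Hence it is $\tp(X)$, and models of the axioms over $A$ are homomorphisms $\tp(X)\to\mathrm{Sub}(A)$. The cuts are open if and only if all values of the homomorphism are, because every open subset of $X$ is a countable union of balls $B(s_i,q)$.
\end{proof}

The proof also shows that $\tp(X)$ is countably presented. Consequently the localic product of two Polish spaces is their topological product.

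\section{Metrization Theorems}\label{theorems}

The proof in~\cite{BL,L} uses choice twice: to approximate distances between the terms of the dense sequence, and to write each point as a limit of such terms. We treat the two uses separately.

\subsection{Transfer of Metrization via Names}

Let $X$ be an inhabited \cms{} or \ctb. To handle both cases together, put $D_k:=\NN$ in the first and $D_k:=\{i\mid i<2^{b_{k+2}}\}$ in the second. In either case
\begin{equation}\label{net}
\forall x\in X.\ \forall k.\ \exists i\in D_k.\ d(x,s_i)<2^{-k-2}.
\end{equation}
Let $P:=\prod_k D_k$. In the first case $P=\BB$. In the second we identify $P$ with $\CC$ by concatenating binary expansions. We call $\BB$, respectively $\CC$, the \emph{test space} of $X$. A \ctb{} may be regarded in either way.

Let $P^*$ be the countable set of finite prefixes of elements of $P$, and let $[a]\subseteq P$ be the cylinder given by $a\in P^*$. If the test space is metrized, then every open $W\subseteq P$ has the form
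\begin{equation}\label{cyl}
W=\bigcup_{a\in S}[a]\qquad\text{with $S\subseteq P^*$ open.}
\end{equation}
This follows from Lemma~\ref{balls}, since a ball of rational radius in the test space is an explicitly given finite union of such cylinders.

\begin{definition}\
\begin{itemize}
\item A \emph{name} of $x\in X$ is an $\alpha\in P$ with $d(x,s_{\alpha_k})<2^{-k}$ for all $k$. A point is \emph{named} when it has a name.
\item $X$ has \emph{enough names} when, for all open $U,V\subseteq X$, if every named point of $U$ lies in $V$, then $U\subseteq V$.
\item $X$ has \emph{approximable distances} when there is $\delta\colon\NN^3\to\QQ$ with $|d(s_i,s_j)-\delta(i,j,k)|<2^{-k}$ for all $i,j,k$.
\end{itemize}
\end{definition}

Spaces with rational distances on the dense sequence have approximable distances. Among them are $\RR^n$ with the supremum metric, $\HH$, and the Urysohn space of~\cite[Section~4.3]{L}. Every interpretation $X_\E$ has them too, since $\delta$ can be chosen externally.

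\begin{lemma}\label{total}
Suppose $X$ has approximable distances.
\begin{enumerate}
\item If there is a sequence $j$ with $d(x,s_{j_n})\le2^{3-n}$ for all $n$, then $x$ is named. In particular every $s_i$ is named.
\item There is a map $r\colon P\to X$ which sends each name to the point it names, and whose image is the set of named points.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The number $\delta(i,j_{k+6},k+3)$ differs from $d(s_i,x)$ by less than $2^{-k-2}$. By~\eqref{net} it is below $2^{-k-1}$ for some $i\in D_k$. Let $\alpha_k$ be the least such $i$; then $\alpha$ names $x$.
\item Given $\alpha\in P$, let $m(k)$ be the least $m<k$ with $\delta(\alpha_m,\alpha_{m+1},m)>3\cdot2^{-m}$, or $k$ if there is none. The points $y_k:=s_{\alpha_{m(k)}}$ satisfy $d(y_k,y_{k+1})\le2^{2-k}$. Let $r(\alpha)$ be their limit, which is named by the first item. If $\alpha$ names $x$, then $\delta(\alpha_m,\alpha_{m+1},m)<\frac52\cdot2^{-m}$ for all $m$. So $m(k)=k$, and $r(\alpha)=x$.\qedhere
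\end{enumerate}
\end{proof}

\begin{theorem}\label{transfer}
Let $X$ be an inhabited \cms{} or \ctb{} with enough names. Assume that \textup{(a)}~$X$ has approximable distances, or that \textup{(b)}~zero sets are subspaces.
\begin{enumerate}
\item If the test space is metrized, then so is $X$.
\item Suppose $X$ is a \ctb{} with test space $\CC$, and in case \textup{(b)} that $\RR$ is Hausdorff. If $\CC$ is compact, then so is $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
There are a subspace $Z\subseteq P$ containing all names and a map $r\colon Z\to X$ sending each name to its point. In case~(a) take $Z=P$ and use Lemma~\ref{total}. In case~(b) let $Z$ be the zero set of
\[ f(\alpha):=\big\|\big(d(s_{\alpha_k},s_{\alpha_{k+1}})-2^{1-k}\big)_k\big\|, \]
and let $r(\alpha):=\lim_k s_{\alpha_k}$. Given an open $U\subseteq X$, take an open $W\subseteq P$ with $W\cap Z=r^{-1}(U)$.
\begin{enumerate}
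\item Write $W$ as in~\eqref{cyl}, and put
\[ V_a:=\bigcap_{k<|a|}B(s_{a_k},2^{-k}),\qquad V:=\bigcup_{a\in S}V_a. \]
The set $V$ is the union of the balls $B(s_i,q)$ over the open set
\[ \{(i,q)\mid\exists a\in S.\ \forall k<|a|.\ d(s_i,s_{a_k})+q<2^{-k}\}, \]
so it is metrically open, and in particular open.

Let $\alpha$ name $x$. If $x\in U$, then $\alpha\in W$. So some prefix $a$ of $\alpha$ is in $S$, and $x\in V_a$. Conversely, suppose $x\in V_a$ with $a\in S$. Overwriting the first $|a|$ terms of $\alpha$ by $a$ gives a name of $x$ which lies in $W$, so $x\in U$. Thus $U$ and $V$ have the same named points. As there are enough names, $U=V$.
\item If $U=X$, then $Z\subseteq W$. If $Z\subseteq W$, then $U$ contains all named points, so $U=X$. The statement $Z\subseteq W$ is open by compactness of $P$; in case~(b) it reads $\forall\alpha.\,(f(\alpha)\le0\Rightarrow\alpha\in W)$, and we use that $\RR$ is Hausdorff.\qedhere
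\end{enumerate}
\end{proof}

Under $\AC$ all points are named and all distances are approximable. So Theorem~\ref{transfer}, with Proposition~\ref{quoted}(3), contains~\cite[Theorem~4.36]{L}. We now give two ways of obtaining enough names without choice.

\subsection{Names via Compactness}

A name is the outcome of infinitely many binary choices, any finite number of which we can make. Compactness shows that an open conclusion needs only finitely many.

\begin{proposition}\label{compactnames}
Assume \wso{} and that $\CC$ is compact.
\begin{enumerate}
\item If $\RR$ is Hausdorff, every inhabited \cms{} and \ctb{} has enough names.
\item The \ctb{} $\HH$ has enough names, whether or not $\RR$ is Hausdorff.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $U,V$ be open, let every named point of $U$ lie in $V$, and let $x\in U$. We show that $x\in V$.
\begin{enumerate}
\item Enumerate $\NN\times\NN$ bijectively as $(i_n,k_n)$. For $\gamma\in\CC$ call $\gamma_n$ the bit of the pair $(i_n,k_n)$, and define
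\[ e_n(\gamma):=\begin{cases} d(x,s_{i_n})-2^{-k_n-1}&\text{if }\gamma_n=0,\\ 2^{-k_n-2}-d(x,s_{i_n})&\text{if }\gamma_n=1.\end{cases} \]
Suppose $\|e(\gamma)\|=0$. By~\eqref{net}, for each $k$ some pair $(i,k)$ with $i\in D_k$ has bit $0$. The least such $i$ satisfies $d(x,s_i)\le2^{-k-1}$. Hence $x$ is named, and $x\in V$. This shows that $\infty$ belongs to
\[ \big\{t\in\No\ \big|\ \forall\gamma\in\CC.\ \big(\|e(\gamma)\|\le2^{-t}\Rightarrow x\in V\big)\big\}. \]
The set is open since $\RR$ is Hausdorff and $\CC$ is compact. By \wso{} it contains some $m\in\NN$.

For each $n$ we have $d(x,s_{i_n})<2^{-k_n-1}$ or $d(x,s_{i_n})>2^{-k_n-2}$. Finite choice therefore gives $\gamma$ with $e_n(\gamma)\le0$ for all $n<m$. Then $\|e(\gamma)\|\le2^{-m}$, so $x\in V$.

\item We first prove, for open $O\subseteq\HH$, that
\begin{equation}\label{penon}
\forall c\in O.\ \forall y\in\HH.\ \big(d(c,y)>0\ \lor\ y\in O\big).
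\end{equation}
Define $h\colon\No\to\HH$ by $h(t)_i:=\max\{c_i-2^i2^{-t},\min\{y_i,c_i+2^i2^{-t}\}\}$. Since $h(\infty)=c$, \wso{} gives $n$ with $h(n)\in O$. Either $d(c,y)>0$ or $d(c,y)<2^{-n}$, and in the latter case $y=h(n)$.

Take $r$ from Lemma~\ref{total}, and let $\alpha\in P$. By~\eqref{penon} for $U$, either $d(x,r(\alpha))>0$ or $r(\alpha)\in U$. In the second case $r(\alpha)\in V$, since it is named, and we apply~\eqref{penon} to $V$ with $c=r(\alpha)$ and $y=x$. It follows that $\infty$ belongs to the open set
\[ \big\{t\in\No\ \big|\ \forall\alpha\in P.\ \big(d(x,r(\alpha))>2^{-t}\lor x\in V\big)\big\}. \]
So does some $m\in\NN$. The image of $r$ contains all $s_i$, so there is $\alpha$ with $d(x,r(\alpha))<2^{-m}$. Hence $x\in V$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{main}
Suppose $\CC$ is compact and \wso{} holds (as it does if $\BB$ or $\CC$ is metrized).
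\begin{enumerate}
\item The Hilbert cube is metrized and compact.
\item Let $\RR$ be Hausdorff. Then every inhabited \ctb{} with approximable distances is metrized and compact. If $\BB$ is metrized, then so is every inhabited \cms{} with approximable distances, in particular the Urysohn space.
\item Let $\RR$ be Hausdorff and let zero sets be subspaces. Then all \ctb s are metrized and compact. All \cms s are metrized if and only if $\BB$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
The space $\CC$ is metrized by Proposition~\ref{quoted}(2). Combine Proposition~\ref{compactnames} with Theorem~\ref{transfer}. In the last item we may restrict to inhabited spaces: for metrization by Proposition~\ref{quoted}(3), and for compactness because a \ctb{} is either empty or inhabited.
\end{proof}

By Lemma~\ref{zerosets} the last item applies whenever $\RR$ is Hausdorff and strongly located subsets are subspaces. This is the situation in the gros topos of~\cite[Section~5.4]{L}, where the same conclusions were reached through the Urysohn space and the Hilbert cube.

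\subsection{Names via Dimension}

In a stable model there are enough names as soon as every point is $\lnot\lnot$-named. This is easy for $\RR^n$. A real which is not rational is apart from all rationals by stability, and both kinds of reals have sequences of rational approximations; now use Lemma~\ref{total}(1). For Polish spaces the following holds.

\begin{proposition}\label{dimension}
Let $\E$ be a Grothendieck model and $X$ a nonempty Polish space. Regard $X_\E$ as a \cms{} or, if $X$ is compact, as a \ctb.
\begin{enumerate}
\item If $X$ is zero-dimensional, every point of $X_\E$ is named.
\item If $X$ is countable-dimensional and $\E$ is stable, every point of $X_\E$ is $\lnot\lnot$-named.
\end{enumerate}
In both cases $X_\E$ is metrized if its test space is.
\end{proposition}
\begin{proof}
We argue externally, using Lemma~\ref{points}. Let $Z\subseteq X$ be zero-dimensional. For each $n$, partition $Z$ into relatively clopen sets $C_{n,i}\subseteq B(s_i,2^{-n})$, $i\in D_n$. With $d(y,\emptyset)=\infty$, the open sets
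\[ O_{n,i}:=\{y\in B(s_i,2^{-n})\mid d(y,C_{n,i})<d(y,Z\setminus C_{n,i})\},\qquad i\in D_n, \]
are pairwise disjoint, and their union $G_n(Z)$ contains $Z$. Any $x\colon A\to X_\E$ is named on the subobject $\bigwedge_n x^*G_n(Z)$: there we let $\alpha_n$ be the unique $i$ for which $x^*O_{n,i}$ holds. Taking $Z=X$ proves the first item.

For the second, write $X=\bigcup_kZ_k$ with all $Z_k$ zero-dimensional. Let $x\colon A\hookrightarrow X_\E$ be the subobject of points which are not named, and suppose $A\ne0$. For closed $F\subseteq X$ put $\langle F\rangle:=\lnot x^*(X\setminus F)\in\mathrm{Sub}(A)$. We have
\[ \langle X\rangle=A,\qquad\langle\emptyset\rangle=0,\qquad\langle F\cap F'\rangle=\langle F\rangle\land\langle F'\rangle. \]

Suppose $\langle F\rangle\ne0$, and fix $k$. Since $\bigwedge_nx^*G_n(Z_k)=0$, there is $n$ with $\langle F\rangle\not\le x^*G_n(Z_k)$. The right-hand side is $\lnot\lnot$-stable, so
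\[ \langle F\setminus G_n(Z_k)\rangle=\langle F\rangle\land\lnot x^*G_n(Z_k)\ne0. \]
The subobjects $x^*B(s_i,2^{-k})$ cover $A$, so one of them meets this subobject. Intersect $F\setminus G_n(Z_k)$ with the closure of the corresponding ball. We obtain a closed $F'\subseteq F\setminus Z_k$ of diameter at most $2^{1-k}$ with $\langle F'\rangle\ne0$.

Start from $X$, and repeat this step for $k=0,1,\dots$ The resulting closed sets are nonempty and nested, and their diameters tend to $0$. They have a common point by completeness, and it lies in no $Z_k$. This contradiction shows that $A=0$.

In both cases there are enough names, so Theorem~\ref{transfer} applies.
\end{proof}

\section{Models of Synthetic Topology}\label{models}

We now show that these results cannot be extended in the directions one might hope for. We build four models, one for each combination of stability and compactness of $\CC$. In the table a bullet marks validity.

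\begin{center}
\begin{tabular}{||l|c|c|c|c||}
\hline\hline
&$\E_1$&$\E_2$&$\E_3$&$\E_4$\\\hline\hline
$\BB$ is metrized&$\bullet$&$\bullet$&$\bullet$&$\bullet$\\\hline
opens are stable&&$\bullet$&&$\bullet$\\\hline
$\CC$ is compact&&&$\bullet$&$\bullet$\\\hline\hline
$\II$ is metrized&&$\bullet$&$\bullet$&$\bullet$\\\hline
$\HH$ is metrized&&&$\bullet$&$\bullet$\\\hline
all Polish spaces are metrized&&&&$\bullet$\\\hline
all \ctb s are metrized&&&&\\\hline\hline
\end{tabular}
\end{center}

The entries not proved below follow from Theorem~\ref{main} and Proposition~\ref{dimension}. One uses that $\HH$ is not countable-dimensional~\cite{E}, and that its retract $\II$ inherits metrization~\cite[Propositions~4.2 and~4.4]{L}.

\subsection{Marked Gros Topoi}

\begin{definition}
Fix a locale $Y$, a class of second countable locales called \emph{plain}, and a class of second countable locales equipped with a map to $Y$, called \emph{marked}. Both classes are to be closed under open sublocales. Their disjoint union forms an essentially small site as follows.
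\begin{itemize}
\item A morphism into a plain object is any locale map.
\item A morphism between marked objects is a locale map over $Y$.
\item There are no morphisms from plain to marked objects.
\item The covers are the open covers.
\end{itemize}
The topos $\E$ of sheaves on this site, with $\Sigma(A):=\tp(A)$, is a \emph{marked gros topos}.
\end{definition}

We embed $\Sigma$ in $\Omega$ by letting $f\colon B\to A$ force $W\in\tp(A)$ when $f^*W=\top$. This is injective since open sublocales are objects. It preserves finite meets, and it preserves all joins by the choice of covers. So $\E$ is a model. By Lemma~\ref{points}, the elements of $X_\E$ at stage $A$ are the locale maps $A\to X$.

Say that an object $A$ \emph{has a generic point} of a Polish space $X$ when there is a sublocale $A[X]\subseteq A\times X$ with two properties. First, it is an object of the same kind as $A$, marked through $A$ if $A$ is marked. Second, $(f,y)$ factors through it for every morphism $f\colon B\to A$ and every locale map $y\colon B\to X$.

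\begin{lemma}\label{site}
The following holds in a marked gros topos $\E$.
\begin{enumerate}
\item If every object has a generic point of $X$, then $X_\E$ is metrized.
\item If every object $A$ is a Polish space and has a generic point of $\CC$ with $A[\CC]=A\times\CC$, then $\CC$ is compact.
\item If both classes are closed under closed sublocales, then $\E$ is stable, and strongly located subsets are subspaces.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item An open subset $U$ of $X_\E$ at stage $A$ assigns to each pair $(f,y)$ as above an open $U(f,y)$ of $B$, naturally in $B$. Let $p,\xi$ be the projections from $A[X]$. Rectangles form a basis of $A[X]$, so for suitable $W_{i,q}\in\tp(A)$
\[ U(p,\xi)=\bigvee_{i,q}p^*W_{i,q}\land\xi^*B(s_i,q). \]
By naturality the same formula holds with any $(f,y)$ in place of $(p,\xi)$. The family $(W_{i,q})$ is an open subset of $\NN\times\QQ_{>0}$ at stage $A$, and Lemma~\ref{balls} applies.
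\item An open $U\subseteq\CC$ at stage $A$ is given by the open set $G:=U(p,\xi)\subseteq A\times\CC$. A morphism $f\colon B\to A$ forces $\forall\alpha.\,\alpha\in U$ if and only if $f(B)\times\CC\subseteq G$; for necessity, test on constant $\alpha$. This says that $f$ forces the open set $\{a\mid\{a\}\times\CC\subseteq G\}$.
\item Let $w\in\tp(A)$ have closed complement $F$. A morphism $f$ forces $\lnot w$ if and only if $f^*w=\bot$, that is, if and only if it factors through $F$. So if $A$ forces $\lnot\lnot w$, then $F$ is empty and $w=\top$.

Suppose next that $A$ forces $\lnot w\Rightarrow(p\in\Sigma)$ for some truth value $p$. At stage $F$, $p$ is the trace of an open $v\ge w$ of $A$. A morphism $f$ forces $\lnot w\Rightarrow p$ if and only if the stage $f^{-1}(F)$ forces $p$, which means $f^*v=\top$. So $\lnot w\Rightarrow p$ is open.

Internally, membership in a strongly located set $L$ is the negation of the open statement $d(L,x)>0$. Thus an open $W\subseteq L$ extends to the open set $\{x\mid x\in L\Rightarrow x\in W\}$.\qedhere
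\end{enumerate}
\end{proof}

\subsection{Two Models from Dimension Theory}

In these models a marked stage carries a point of the Hilbert cube which avoids all points coming from plain stages. Its complement will be an open set which has no room for a ball.

Call a locale map $y\colon W\to\HH$ \emph{thin} when for every $n$ the locale $W$ is a join of countably many pairwise disjoint opens, each contained in the preimage of a ball of radius $2^{-n}$. Thinness is preserved by precomposition. Every map from a zero-dimensional Polish space is thin, and a subspace of $\HH$ with thin inclusion is zero-dimensional. For $x,y\colon W\to\HH$ let $[x\ne y]$ be the preimage under $(x,y)$ of the complement of the diagonal.

Let $Y$ be the product of $\HH$ and the Sierpi\'nski space. A mark on $A$ then consists of a map $x\colon A\to\HH$ and an open $u\in\tp(A)$. The plain objects of both $\E_1$ and $\E_2$ are the zero-dimensional Polish spaces. The marked objects of $\E_1$, respectively $\E_2$, are all second countable $(A,x,u)$ which satisfy the following condition.
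\begin{itemize}
\item[(M1)] $W\le u\lor[x\ne y]$ for every $W\in\tp(A)$ and every thin $y\colon W\to\HH$.
\item[(M2)] $u=\bot$, and $x$ is not thin on any nonempty locally closed sublocale of $A$.
\end{itemize}
Both conditions pass to open sublocales. Also (M2) implies (M1), since $x$ and $y$ agree on the closed complement of $[x\ne y]$ in $W$.

\begin{lemma}\label{baire}
The Baire space is metrized in $\E_1$ and in $\E_2$. The model $\E_2$ is stable, and in it strongly located subsets are subspaces.
\end{lemma}
\begin{proof}
For plain $A$ let $A[\BB]:=A\times\BB$. For marked $A$ consider all maps $g=(f,y)\colon B\to A\times\BB$ where $f$ is a morphism of the site. Identify two opens of $A\times\BB$ when they have the same inverse image under every such $g$. The quotient frame defines a second countable sublocale $A[\BB]$, through which every $g$ factors. An inequality between its opens holds as soon as it holds after applying every $g^*$.

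Condition (M1) for $A[\BB]$ is a family of such inequalities, and their inverse images are instances of (M1) for the objects $B$. For (M2), suppose $x$ is thin on the locally closed sublocale $W\setminus W'$. The mark of $B$ is then thin on $g^*W\setminus g^*W'$, so $g^*W\le g^*W'$ for every $g$. Hence $W\le W'$, and $W\setminus W'$ is empty.

Thus $A[\BB]$ is an object, and Lemma~\ref{site}(1) applies. The last claim is Lemma~\ref{site}(3), as (M2) passes to closed sublocales.
\end{proof}

\begin{lemma}\label{witness}
Let $O\subseteq\HH$ be a classical subspace.
\begin{enumerate}
\item If $O$ is not zero-dimensional, some $(A,x,u)$ satisfies \textup{(M1)}, has $u\ne\top$, and has $x$ factoring through $O$.
\item If $O$ is not countable-dimensional, some such $(A,x,u)$ satisfies \textup{(M2)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a $\sigma$-ideal $\Nul$ on $O$, identify two open sets when their symmetric difference is in $\Nul$. This respects finite intersections. It respects arbitrary unions since each of them equals a countable subunion. We obtain a quotient frame $\tp(O)/\Nul$, whose elements we write $[V]$.
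\begin{enumerate}
\item Let $\Nul$ be generated by the closed zero-dimensional subsets of $O$. By the countable sum theorem~\cite{E}, $O\notin\Nul$. Define $A$ by the subframe
\[ \tp(A):=\{(V,[V'])\mid V'\subseteq V\}\subseteq\tp(O)\times\tp(O)/\Nul. \]
It is generated by the pairs $(V,[\emptyset])$ and $(V,[V])$ with $V$ in a countable basis. Let $\pi\colon A\to O$ be given by $\pi^*V=(V,[V])$, let $x$ be $\pi$ followed by the inclusion, and let $u:=(O,[\emptyset])\ne\top$.

To verify (M1), take $W=(V,[V'])$ and a thin $y\colon W\to\HH$. The first components of $y^*$ define a thin continuous map $y_0\colon V\to\HH$. For open $G\subseteq\HH$ we have $y^*G\le W\land\pi^*(y_0^{-1}G)$. Comparable maps into a regular locale are equal~\cite[III.1]{J}, so $y=y_0\circ\pi$ on $W$.

The set $F:=\{v\in V\mid y_0(v)=v\}$ has thin inclusion, so it is zero-dimensional. It is closed in $V$, hence a countable union of closed subsets of $O$. Therefore $F\in\Nul$, and
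\[ [x\ne y]=W\land\pi^*(V\setminus F)=(V\setminus F,[V']). \]
The join of this open with $u$ is $(O,[V'])\ge W$.

\item Let $\Nul$ consist of the countable-dimensional subsets of $O$. Let $\tp(A):=\tp(O)/\Nul$, let $x$ be the inclusion, and let $u:=\bot$. Then $u\ne\top$ since $O\notin\Nul$.

A locally closed sublocale of $A$ has the frame $\tp(L)/\Nul$ for some locally closed $L\subseteq O$. Suppose $x$ is thin on it. For each $n$ we get countably many open subsets of $L$ which cover $L$, are pairwise disjoint, and lie in balls of radius $2^{-n}$, all up to sets in $\Nul$. Let $N\in\Nul$ be the union of these countably many exceptional sets. The inclusion of $L\setminus N$ is thin, so $L\setminus N$ is zero-dimensional. Hence $L\in\Nul$, and the sublocale is empty.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{exact}
A nonempty Polish space $X$ is metrized in $\E_1$ if and only if it is zero-dimensional. It is metrized in $\E_2$ if and only if it is countable-dimensional.
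\end{theorem}
\begin{proof}
Sufficiency follows from Lemma~\ref{baire} and Proposition~\ref{dimension}. For necessity let $\E$ be either model, and embed $X$ topologically in $\HH$. For $y\colon A\to X$ define
\[ U_A(y):=\begin{cases}\top&\text{if $A$ is plain,}\\ u\lor[x\ne y]&\text{if $A$ is marked by $(x,u)$.}\end{cases} \]
This is clearly natural for morphisms between objects of the same kind. If $f\colon B\to A$ goes from a marked to a plain object, then $y\circ f$ is thin, so $U_B(y\circ f)=\top$ by (M1). Thus we have defined an open subset $U\subseteq X_\E$. It contains every classical point $c\in X$, viewed at the plain one-point stage.

Suppose $X_\E$ is metrized. The one-point stage has only trivial covers, so there is a classical ball $O=B(s_i,q)\ni c$ such that this stage forces $B(s_i,q)\subseteq U$. Every stage maps to it. So whenever the mark $x$ of an object $(A,x,u)$ factors through $O$, we have $\top=U_A(x)=u$. By Lemma~\ref{witness}, $O$ is zero-dimensional in the case of $\E_1$, and countable-dimensional in the case of $\E_2$. Since countably many such balls cover $X$, the same holds for $X$.
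\end{proof}

\begin{theorem}\label{range}
Let $X$ be a nonempty Polish space. The implication ``if $\BB$ is metrized, then so is $X_\E$'' holds
\begin{enumerate}
\item in all Grothendieck models if and only if $X$ is zero-dimensional;
\item in all stable Grothendieck models if and only if $X$ is countable-dimensional;
\item in all stable Grothendieck models with $\CC$ compact, whatever $X$ is.
\end{enumerate}
The second item remains true if we also require that strongly located subsets are subspaces. For compact $X$ the same statements hold with $\CC$ in place of $\BB$.
\end{theorem}
\begin{proof}
The positive claims are Proposition~\ref{dimension} and Theorem~\ref{main}(2), together with Proposition~\ref{quoted}. The negative ones follow from Theorem~\ref{exact} and Lemma~\ref{baire}; note that $\CC$ is metrized in $\E_1$ and $\E_2$ because $\BB$ is.
\end{proof}

In particular, compactness of $\CC$ cannot be removed from any item of Theorem~\ref{main}. The model $\E_2$ satisfies all the other hypotheses, and its Hilbert cube is not metrized.

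\subsection{A Model over a Cook Continuum}

Theorem~\ref{range} leaves out the models in which $\CC$ is compact but opens need not be stable. We do not classify the spaces to which metrization transfers in that case. They include $\HH$, and we now show that they do not include all compact spaces. So Hausdorffness of $\RR$ is needed in Theorem~\ref{main}(2).

Cook~\cite{C} constructed a metric continuum $C$ with more than one point such that every continuous map from a subcontinuum of $C$ to $C$ is constant or the inclusion. Let $\E_3$ be the marked gros topos with $Y=C$ and no plain objects, whose marked objects are the open subsets of the spaces $C\times Z$, for $Z$ zero-dimensional Polish. The mark $x$ is the first projection.

\begin{proposition}
In $\E_3$ the Baire space is metrized and the Cantor space is compact, but the interpretation of $C$ is not metrized.
\end{proposition}
\begin{proof}
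The objects are closed under products with $\BB$ and $\CC$, so Lemma~\ref{site} gives the first two claims.

Below all continua have more than one point. Let $A\subseteq C\times Z$ be an object, and let $a\in A$. Choose a neighbourhood $N\times Z'\subseteq A$ of $a$, where $N\ne C$ is a closed ball of some radius $\epsilon>0$ around $x(a)$. Every component of $N$ meets the boundary of $N$, by the boundary bumping theorem. So every point $(c,z)$ close enough to $a$ lies in a continuum in $N\times\{z\}$ of diameter at least $\epsilon/2$.

Let $y\colon A\to C$. As $Z$ is zero-dimensional, $x$ is injective on each continuum in $A$. On such a continuum $y$ is therefore constant or equal to $x$. The same alternative holds for all continua through $a$, since the union of two of them is a continuum. Let $U_A(y)$ be the set of points at which the first alternative holds.

This set is open. Indeed, let $a_j\to a$ with $a_j\notin U_A(y)$. For large $j$ the continua through $a_j$ found above lie in one compact subset of $A$, and $y=x$ on them. A subsequence converges in the Hausdorff metric to a continuum through $a$ on which $y=x$. So $a\notin U_A(y)$.

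Morphisms preserve marks, and hence send continua onto continua. So $U$ is natural, and defines an open subset of $C_{\E_3}$. It contains every constant point $c$, while $U_A(x)=\emptyset$ for all $A$. If $C_{\E_3}$ were metrized, some open neighbourhood $J$ of $c$ in the stage $C$ would force $B(s_i,q)\subseteq U$ for a ball containing $c$. The nonempty stage $J\cap B(s_i,q)$ would then force $x\in U$, a contradiction.
\end{proof}

\subsection{A Model without a Test Space}

It remains to consider spaces whose distances are not approximable. We show that a \ctb{} which depends on one real parameter can escape every test space.

\begin{theorem}\label{notest}
There is a stable Grothendieck model $\mathcal F$ in which $\CC$ is compact and every object that is a \cms{} is metrized, while some slice $\E_4$ of $\mathcal F$ contains a \ctb{} $K\subseteq\RR^2$ which is not metrized.
\end{theorem}
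\begin{proof}
Let $\mathcal F$ be the following marked gros topos with $Y=\RR$. The plain objects are all Polish spaces. The marked objects are of two kinds: open subsets of $\RR\times Z$ for Polish $Z$, marked by the projection, and Polish spaces with a constant mark. We denote the mark by $t$.

The objects are closed under products with Polish spaces. By Lemma~\ref{site} all interpretations $X_{\mathcal F}$ are metrized, and $\CC$ is compact. Every point of an object $A$ is a morphism from a one-point object. A point outside $w\in\tp(A)$ forces $\lnot w$, so $A$ forces $\lnot\lnot w$ only if $w=A$. Thus $\mathcal F$ is stable.

The plain one-point space is terminal in the site, and has only trivial covers. So valid existential statements have global witnesses, the global open truth values are $\top$ and $\bot$, and the global reals are the classical ones. Inhabitedness of a \cms{} is an open statement. An object which is a \cms{} is therefore empty, or has a global dense sequence whose distances form a classical pseudometric on $\NN$. In the latter case it is isometric to some $X_{\mathcal F}$. In either case it is metrized.

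Let $\E_4$ be the slice over the marked object $(\RR,\mathrm{id})$. Its stages are the marked objects, and $t$ is a global real in it. Let $K$ be the metric closure in $\RR^2$, with the supremum metric, of the points
\[ (0,q)\quad\text{for }q\in\QQ\cap\II,\qquad\qquad p_n:=\big(2^{-n},\min\{1,2^n|t|\}\big)\quad\text{for }n\in\NN. \]
It is the completion of this countable set. The balls of radius $2^{-k}$ around $p_0,\dots,p_k$ and the points $(0,j2^{-k-1})$, $0\le j\le2^{k+1}$, cover it. So $K$ is a \ctb. Its elements at stage $A$ are the continuous maps $y=(y_1,y_2)\colon A\to\RR^2$ such that each $y(a)$ lies in $\{0\}\times\II$ or equals some $p_n(a)$. Define
\[ U_A(y):=\{a\in A\mid y_1(a)=0\ \text{ or }\ y_1(a)\ne t(a)\}. \]

We claim that this set is open. At a point outside it we have $t=y_1=2^{-n}$ for some $n$, and so $y_2=1$. If $a\in U_A(y)$ is a limit of such points, then $t(a)=0$ and $y(a)=(0,1)$. This is impossible for a constant mark. So $A\subseteq\RR\times Z$ is open and $a=(0,z)$. Choose a neighbourhood $(-\epsilon,\epsilon)\times Z'\subseteq A$ of $a$ on which $y_2>0$. For $z'\in Z'$ the function $y_1(\cdot,z')$ is continuous on an interval and takes countably many values, so it is constant. Its value cannot be $2^{-n}$, for then $y_2(0,z')=0$. Hence $y_1=0$ on the whole neighbourhood, which therefore lies in $U_A(y)$. This contradiction proves the claim.

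Since $U$ is defined pointwise, it is natural. It gives an open subset of $K$ which contains $(0,1)$. If $K$ were metrized, some open interval $J\ni0$ would force $B((0,1),2^{-k})\subseteq U$ for some $k$. Take $n>k$ with $2^{-n}\in J$. The one-point object with mark $2^{-n}$ maps to $J$. At this stage $p_n=(2^{-n},1)$ lies in the ball but not in $U$, a contradiction.
\end{proof}

\begin{corollary}
Suppose a space $G$ is defined without parameters in the internal language with $\Sigma$, and is a \cms{} in every model. Then metrization of $G$ does not imply metrization of all \ctb s, even in stable models with $\CC$ compact. Neither does the metrization of all such spaces together.
\end{corollary}
\begin{proof}
Every such $G$ is metrized in $\mathcal F$. The pullback functor $\mathcal F\to\E_4$ is logical, so it preserves $G$, its metrization, stability, and compactness of $\CC$.
\end{proof}

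Thus the assumption on zero sets cannot be dropped from Theorem~\ref{main}(3). Taking for $G$ the Hilbert cube and the Urysohn space, we see that the assumption on strongly located subsets cannot be dropped from~\cite[Theorems~4.44(1) and~4.56]{L} either.

\end{document}
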